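\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{A short proof of De Silva's theorem on monotone free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Silva proved that between a monotone subsolution and a monotone supersolution of the one-phase problem there is a monotone energy minimizer whose free boundary is a smooth graph. We give a short proof of this theorem and of its global counterpart, using only linear elliptic theory and a rearrangement inequality. The main step deduces $\p_nu\ge\kappa>0$ from $|\nabla u|\le 1+Cu$ by comparing the energy of $u$ with that of one explicit competitor.
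\end{abstract}

\maketitle

\section{Introduction}

Write $x=(x',x_n)\in\R^n$, $n\ge2$. The one-phase problem
\[
\Delta u=0\ \text{ in }\{u>0\},\qquad |\nabla u|=1\ \text{ on the free boundary }F(u)=\p\{u>0\}
\]
is the Euler--Lagrange problem of $J(u,\Omega)=\int_\Omega\big(|\nabla u|^2+\chi_{\{u>0\}}\big)$.

Throughout, $0\le V_1\le V_2$ are a smooth monotone subsolution and supersolution in $\R^n$ whose free boundaries are graphs. That is, $V_i$ is continuous, $\{V_i>0\}=\{x_n>g_i(x')\}$ with $g_i\in C^\infty(\R^{n-1})$, $V_i$ is smooth with $\p_nV_i>0$ on $\{x_n\ge g_i(x')\}$, and
\[
\begin{aligned}
\Delta V_1&\ge0\ \text{ in }\{V_1>0\},&\qquad |\nabla V_1|&\ge1\ \text{ on }F(V_1),\\
\Delta V_2&\le0\ \text{ in }\{V_2>0\},&\qquad |\nabla V_2|&\le1\ \text{ on }F(V_2).
\end{aligned}
\]
This is the setting of \cite{D}, except that we need neither strictness of $V_1,V_2$ nor a normalization at the origin.

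Call a continuous $u\ge0$ a \emph{smooth graphical solution} if, within its domain, $\{u>0\}=\{x_n>g(x')\}$ with $g$ smooth, $u$ is smooth and harmonic with $\p_nu>0$ on $\{x_n\ge g(x')\}$, and $|\nabla u|=1$ on the graph of $g$. Such a $u$ is a classical solution, and hence a viscosity solution.

\begin{thm}\label{local}
Let $R>0$ and $h>\max_{|x'|\le R}\max(|g_1|,|g_2|)$. Put $Q=B'_R\times(-h,h)$ and $S=\p B'_R\times[-h,h]$, where $B_R'=\{|x'|<R\}$. Then $J(\cdot,Q)$ has a minimizer $u$ in
\[
\mathcal K=\{v\in H^1(Q):\ V_1\le v\le V_2,\ \ v=V_2\text{ on }S\}
\]
which is a smooth graphical solution in $Q$.
\end{thm}

\begin{thm}\label{global}
Assume also that $\liminf_{r\to\infty}V_1(rx)/r\ge U(x')$ for all $x$, where $U$ is a function on $\R^{n-1}$ that is positive somewhere. Then there is a smooth graphical solution $u$ in $\R^n$, with $V_1\le u\le V_2$, that minimizes $J$ on every ball among all functions with its boundary values. Its free boundary is not a hyperplane. On each ball of $\R^{n-1}$ the Lipschitz constant of $g$ is bounded in terms of $V_1$, $V_2$ and the ball.
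\end{thm}

Theorem \ref{local} is De Silva's main theorem \cite[Theorem 1.1]{D}. (Strict monotonicity holds also on $S\cap\overline{\{u>0\}}$, since $u=V_2$ there.) Theorem \ref{global} contains \cite[Theorem 1.2]{D}. There $U$ is a singular minimizing cone, and $F(u)$ is shown to be a continuous graph, with a universal modulus of continuity on compact sets, which is locally non-tangentially accessible (NTA). These properties follow from our Lipschitz bound, because Lipschitz domains are NTA.

\subsection*{Previous proofs}
To my knowledge the only earlier proof of Theorem \ref{local} is the original one. It establishes nondegeneracy and density estimates, and separates $F(u)$ from $F(V_1)$ and $F(V_2)$ by blow-up. It then builds barriers on $S$ and runs a continuity method with sup-convolutions to show that $F(u)$ is Lipschitz. Smoothness comes from Caffarelli's theorem that Lipschitz free boundaries are $C^{1,\alpha}$ \cite{C} and from \cite{KN}. For the global theorem, \cite{D} proves the NTA property with the Alt--Caffarelli--Friedman monotonicity formula. Vertical segments in $F(u)$ are then excluded using Weiss's theorem on blow-ups and the boundary Harnack principle.

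Later work strengthened the conclusions. De Silva and Jerison \cite{DJ} proved an interior gradient bound for the graph, which makes the global free boundary smooth. They take the NTA and graph properties from \cite{D} as input, and use boundary Harnack, a Fatou theorem and the regularity of flat free boundaries. The strong maximum principle of Edelen, Spolaor and Velichkov \cite{ESV} offers another way to exclude vertical segments. It rests on partial regularity and on a De Giorgi--Nash--Moser theory in the positive phase of a minimizer. Engelstein, Fern\'andez-Real and Yu \cite{EFY} showed that entire viscosity solutions whose zero set is a continuous subgraph are minimizers.

\subsection*{What is new}
The contribution of this paper is the proof, which quotes no result on free boundaries. Both theorems follow from two interior estimates in $\{u>0\}$:
\[
|\nabla u|\le1+Cu\qquad\text{and}\qquad \p_nu\ge\kappa>0 .
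\]
We get the first from the maximum principle, with no information on the geometry of $F(u)$. We get the second from the first by one energy comparison (Proposition \ref{lower}). Unlike a sliding argument, this comparison is indifferent to whether $F(u)$ touches its own translates, $F(V_1)$ or $F(V_2)$. Together the estimates make the hodograph map bi-Lipschitz, and in hodograph variables the problem is convex and uniformly elliptic. Thus nondegeneracy and density estimates, boundary barriers, sup-convolutions, monotonicity formulas, boundary Harnack and Caffarelli's theorem all drop out.

Several ingredients are borrowed. The existence step is as in \cite{D}. Lemma \ref{cont} and Steps 1 and 2 of Lemma \ref{upper} are standard arguments \cite{AC,CS,ESV}. Combining a gradient bound of this form with a cutoff exponential in $x_n$ is an idea of \cite{DJ}, related to \cite{Ko}. The hodograph method is that of \cite{KN}; for its variational form see \cite{FSV,CT}. The calibration in Section \ref{entire} is the classical one by a field of translates, as in \cite{AAC}.

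\subsection*{Tools}
Besides basic facts on harmonic and Sobolev functions, we use three textbook results.
\begin{enumerate}
\item[(R)] \emph{Monotone rearrangement} \cite{K}. For $0\le v\in H^1(Q)$, let $v^*$ be the nondecreasing rearrangement of $v$ on each vertical segment. Then $v^*\in H^1(Q)$ and $\int_Q|\nabla v^*|^2\le\int_Q|\nabla v|^2$. On each segment, rearrangement preserves order and distribution functions, and does not increase $L^2$ distances.
\item[(M)] \emph{Morrey's lemma} \cite[Ch.~7]{GT}. If $0<\alpha<1$ and $\int_{B_r}|\nabla v|^2\le Cr^{n-2+2\alpha}$ for all small balls $B_r$, then $v\in C^\alpha_{\rm loc}$.
\item[(L)] \emph{Linear regularity} \cite[Ch.~8]{GT}, \cite{L}. Weak solutions of $\Div(\mathcal A\nabla q)=0$, with $\mathcal A$ bounded and uniformly elliptic, are locally $C^\alpha$ (De Giorgi--Nash). If $\mathcal A\in C^{k-1,\alpha}$, $k\ge1$, weak solutions with zero conormal derivative on a flat boundary are $C^{k,\alpha}$ up to it (Schauder). Both statements come with estimates.
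\end{enumerate}

\section{Existence and continuity}

Write $J=J(\cdot,Q)$. Since $V_2\in\mathcal K$, a minimizing sequence is bounded in $H^1(Q)$. A subsequence converges weakly and a.e., and by Fatou's lemma its limit $v\in\mathcal K$ is a minimizer. Let $u=v^*$. Since $V_i^*=V_i$, (R) gives $V_1\le u\le V_2$ and $J(u)\le J(v)$. It also gives $\int_T|u-V_2|^2\le\int_T|v-V_2|^2$ on each shell $T=Q\cap\{|x'|>R-\eps\}$. Dividing by $\eps$ and letting $\eps\to0$ shows that $u=V_2$ on $S$. So $u$ is a minimizer in $\mathcal K$.

Call $v\in H^1(Q)$ a \emph{competitor} if $V_1\le v\le V_2$ and $v-u$ has compact support in $Q$. From now on we use only that
\begin{equation}\label{hyp}
V_1\le u\le V_2,\qquad \p_nu\ge0,\qquad J(u)\le J(v)\ \text{ for every competitor }v.
\end{equation}
A constant is \emph{universal} if it depends only on $V_1$, $V_2$, $Q$ and the compact subset of $Q$ under consideration.

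\begin{lem}\label{cont}
The function $u$ is continuous in $Q$ and harmonic in $\{u>0\}$.
\end{lem}

\begin{proof}
Let $H$ be the harmonic replacement of $u$ in a ball $B_r\Subset Q\cap\{V_2>0\}$. There $V_1$ is subharmonic and $V_2$ is superharmonic, so $H$ is a competitor. Hence
\begin{equation}\label{repl}
\int_{B_r}|\nabla(u-H)|^2=\int_{B_r}\big(|\nabla u|^2-|\nabla H|^2\big)\le|B_r\cap\{u=0\}|.
\end{equation}
Let $e(r)^2$ be the mean of $|\nabla u|^2$ on $B_r$. Since $|\nabla H|^2$ is subharmonic, \eqref{repl} gives $e(r/2)\le e(r)+2^{n/2}$. So $e(r)=O(|\log r|)$, locally uniformly in the center, and $u$ is continuous in $Q\cap\{V_2>0\}$ by (M). It is continuous at the other points because $0\le u\le V_2$. Finally, \eqref{repl} gives $u=H$ on balls in $\{u>0\}$.
\end{proof}

\section{The upper bound}

\begin{lem}\label{upper}
For each compact $K\subset Q$ there is a universal $C$ such that $|\nabla u|\le1+Cu$ on $K\cap\{u>0\}$. In particular $u$ is locally Lipschitz, with universal constants.
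\end{lem}

\begin{proof}
\emph{Step 1: $u$ is Lipschitz.}
Let $u(x)>0$ and $d=\dist(x,\{u=0\})$. If $d\ge\dist(x,\p Q)$, the gradient estimate for positive harmonic functions gives $|\nabla u(x)|\le nV_2(x)/\dist(x,\p Q)$. Otherwise $v_x(y)=u(x+dy)/d$ is positive and harmonic in $B_1$, and vanishes at some $z\in\p B_1$. We claim that
\begin{equation}\label{hopf}
\min_{\p B_\rho}v_x\le\Gamma(\rho):=\frac{\rho^{-n}-1}{n}\qquad(0<\rho<1).
\end{equation}

If not, $v_x\ge\theta\,\Gamma(\rho)$ on $\p B_\rho$ for some $\theta>1$. Since $\Gamma(|y|)$ is strictly subharmonic, $v_x(y)\ge\theta\,\Gamma(|y|)$ for $\rho\le|y|\le1$. This also holds for $|y|>1$, where $\Gamma<0$. Subtract a small multiple of $|y-z|^2$ from $\theta\,\Gamma(|y|)$ and scale back. We get a smooth function $\psi$ on a small closed ball around $x_0=x+dz$ with
\[
\psi(x_0)=u(x_0)=0,\qquad \psi<u\ \text{ elsewhere},\qquad \Delta\psi>0,\qquad|\nabla\psi|>1.
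\]
If $V_2(x_0)=0$, then $\psi\le V_2\le(1+o(1))|\cdot-x_0|$ near $x_0$, which is impossible. So $V_2(x_0)>0$. The support of $m=(\psi+\eps-u)^+\le\eps$ shrinks to $x_0$ as $\eps\downarrow0$, so $u+m$ is a competitor for small $\eps$. Using $\nabla u=\nabla\psi-\nabla m$ on $\{m>0\}$, we find
\[
J(u+m)-J(u)=-2\int m\,\Delta\psi-\int|\nabla m|^2+|\{m>0=u\}|.
\]
This is negative, because $|\nabla m|=|\nabla\psi|>1$ a.e.\ on $\{m>0=u\}$. The contradiction proves \eqref{hopf}.

By \eqref{hopf} with $\rho=1/2$ and Harnack's inequality, $|\nabla u(x)|=|\nabla v_x(0)|\le nv_x(0)\le C(n)$. So $u$ is locally Lipschitz with universal constants.

\emph{Step 2: at each $x_0\in F(u)\cap Q$, the number $\ell=\limsup_{x\to x_0,\,u(x)>0}|\nabla u(x)|$ is at most $1$.}
Take $x_k\to x_0$ with $|\nabla u(x_k)|\to\ell$. A subsequence of the $v_{x_k}$ converges locally in $B_1$ to a harmonic $v\ge0$ with $|\nabla v|\le\ell=|\nabla v(0)|$. By the strong maximum principle $\nabla v$ is constant. Since $v\ge0$ in $B_1$, it follows that $v(y)\ge\ell(1-|y|)$. Now \eqref{hopf} gives $\ell(1-\rho)\le\Gamma(\rho)$, and $\rho\to1$ gives $\ell\le1$.

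\emph{Step 3.}
Let $a\in K\cap\{u>0\}$; we may assume $|\nabla u(a)|>1$. Put $r=\frac12\dist(K,\p Q)$, let $L$ be a universal bound for $u$ and $|\nabla u|$ on $B_r(a)$, and put $\Lambda=L^2/r^2$. On the open set $D=B_r(a)\cap\{u>0,\ |\nabla u|>1\}$ consider
\[
W=|\nabla u|^2-1-\Lambda|x-a|^2-n\Lambda\,u(L-u).
\]
There $\Delta W\ge-2n\Lambda+2n\Lambda|\nabla u|^2\ge0$. Also $\limsup W\le0$ at every point of $\p D$: on $\p B_r(a)$ by the choice of $\Lambda$, on $F(u)$ by Step 2, and at the other points because $|\nabla u|=1$. Hence $W(a)\le0$, and $|\nabla u(a)|\le|\nabla u(a)|^2\le1+n\Lambda L\,u(a)$.
\end{proof}

\section{The lower bound}

This is the heart of the proof. We push the translate $u^t(x)=u(x+te_n)\ge u(x)$ down by a harmonic function of size $t$, and use minimality to show that the positive part of the result still lies above $u$.

\begin{prop}\label{lower}
For each compact $K\subset Q$ there is a universal $\kappa>0$ such that $\p_nu\ge\kappa$ on $K\cap\{u>0\}$.
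\end{prop}

\begin{proof}
Fix $h'<h$ such that $|g_1|,|g_2|<h'$ on $\overline{B'_R}$ and $|x_n|<h'$ on $K$. Let $a\in K$ with $u(a)>0$, and put
\[
P=\Big\{|x_i-a_i|<\frac{\pi}{2k}\ \ (i<n),\ \ |x_n|<h'\Big\},\qquad
\zeta=2e^{k\sqrt{n-1}\,(x_n+h')}\prod_{i<n}\cos k(x_i-a_i)-1 .
\]
Here $k$ is universal and so large that the box $P$ stays at a universal distance from $\p Q$. The function $\zeta$ is harmonic, $\zeta=-1$ on the sides of $P$, and $\zeta(a)\ge1$.

Let $M$ bound $|\zeta|$ and $|\nabla\zeta|$ on $P$. Let $C$ be the constant of Lemma \ref{upper} for a compact neighborhood of $\overline P$. Choose a universal
\[
A>(2C+1)M
\]
so large that $V_1\ge\delta:=1/(2A)$ on the top of $P$. Below, $t>0$ is sufficiently small.

\emph{Step 1: two easy gaps.} There is a universal $c>0$ such that, on $\overline P$,
\begin{equation}\label{gaps}
u^t\ge V_1+ct\ \text{ where }V_1>0,\qquad\quad u^t\ge u+ct\ \text{ where }u\ge\delta .
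\end{equation}
The first inequality holds because $u\ge V_1$ and $\p_nV_1>0$ on $\overline{\{V_1>0\}}$. For the second, take $x$ in or near $\overline P$ with $u(x)\ge\delta$, and move down from $x$ until $u=\delta/2$. This happens above height $-h'$, where $u=0$. The segment traced contains a point with $\p_nu\ge\delta/(4h)$. Since $u$ is Lipschitz, a tube of universal radius around the segment lies in $\{u>0\}$, where $\p_nu$ is harmonic and nonnegative. Harnack's inequality gives $\p_nu(x)\ge c$, and \eqref{gaps} follows.

\emph{Step 2: the competitor.} Let $\kappa=c/(M+A\sup_QV_2)$ and $s=\kappa t$, and define
\[
w=u^t-s\,(\zeta+Au^t)\qquad\text{on }\overline P .
\]
Then $w\ge u^t-ct$, and $w$ has the following four properties.
\begin{enumerate}
\item[(a)] \emph{$w$ is harmonic in $P\cap\{u>0\}$,} because $u^t\ge u$.
\item[(b)] \emph{$w^+\ge V_1$ in $P$,} by \eqref{gaps}.
\item[(c)] \emph{$w^+\ge u$ on $\p P$.} On the bottom, $u=0$. Where $u\ge\delta$, which includes the top, use \eqref{gaps}. The remaining points lie on the sides and have $u<\delta$. There $u^t\le2\delta=1/A$ for small $t$, so $\zeta+Au^t\le0$ and $w\ge u^t\ge u$.
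\item[(d)] \emph{$|\nabla w|<1$ on $Z=P\cap\{w\le0<u\}$.} Take $t$ so small that $As\le1/2$. On $Z$ we have $(1-As)u^t\le s\zeta$, so $0<u^t\le2Ms$. By Lemma \ref{upper},
\[
|\nabla w|\le(1-As)(1+2CMs)+Ms\le1-\big(A-(2C+1)M\big)s<1 .
\]
\end{enumerate}

\emph{Step 3: the comparison.} Let $m=(u-w^+)^+$ in $P$ and $m=0$ elsewhere. By (c), $m$ is Lipschitz. In $P$ we have $u-m=\min(u,w^+)$, so $u-m$ is a competitor by (b). The functions $(m-\eps)^+$ have compact support in $P\cap\{u>0\}$, so (a) gives $\int\nabla w\cdot\nabla m=0$ as $\eps\to0$. The set $\{m>0\}$ consists of $P\cap\{0<w<u\}$, where $m=u-w$, and of $Z$, where $m=u$. Completing the square on each part,
\[
0\ \ge\ J(u)-J(u-m)-2\int\nabla w\cdot\nabla m\ =\int_{\{m>0\}}|\nabla u-\nabla w|^2+\int_Z\big(1-|\nabla w|^2\big).
\]
By (d), $Z$ has measure zero. Then $\nabla m=0$ a.e., so $m\equiv0$. Thus $u\le w^+$ in $P$. Since $u(a)>0$ and $\zeta(a)\ge1$,
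\[
u(a)\le w(a)\le u(a+te_n)-\kappa t .
\]
Letting $t\to0$ gives $\p_nu(a)\ge\kappa$.
\end{proof}

\section{Smoothness: end of the proof of Theorem \ref{local}}\label{smooth}

Let $g(x')=\max\{x_n:u(x',x_n)=0\}$, so that $g_2\le g\le g_1$. Fix a ball $\omega\Subset B_R'$ and $h'<h$ with $|g_1|,|g_2|<h'$ on $\overline\omega$. On $\overline\omega\times[-h',h']$ the function $u$ has a universal Lipschitz constant $L$, and $\p_nu\ge\kappa$ where $x_n>g(x')$.

Put $\tau=\min_{\overline\omega}V_1(\cdot,h')>0$ and $G=\omega\times[0,\tau)$. Define the hodograph transform $\phi$ of $u$ on $G$ by
\[
u(y',\phi(y))=y_n,\qquad \phi(y',0)=g(y').
\]
If $\phi(y)\ge\phi(z)$, then
\[
\kappa\,(\phi(y)-\phi(z))\le u(z',\phi(y))-z_n\le L|y'-z'|+y_n-z_n .
\]
So $\phi$ is Lipschitz, and clearly $\p_n\phi\ge1/L$. In particular, $F(u)$ is the graph of $g$, which has a universal Lipschitz constant on $\omega$. The transforms $\phi_1,\phi_2$ of $V_1,V_2$ are smooth, and $\phi_2\le\phi\le\phi_1$.

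\subsection*{The energy becomes convex}
Let $\psi$ be Lipschitz on $G$, with $\p_n\psi$ bounded below by a positive constant, and with $\psi=\phi$ outside a compact subset of $G$. (Such a subset may meet $\{y_n=0\}$.) Define $v$ by $v(y',\psi(y))=y_n$ for $y\in G$, by $v=0$ below the graph of $\psi(\cdot,0)$, and by $v=u$ elsewhere. If $\phi_2\le\psi\le\phi_1$, then $v$ is a competitor. Since $\nabla v=(-\nabla'\psi,1)/\p_n\psi$ and $dx=\p_n\psi\,dy$,
\begin{equation}\label{I}
0\le J(v)-J(u)=I(\psi)-I(\phi),\qquad I(\psi)=\int_Gf(\nabla\psi)\,dy,\quad f(p)=\frac{1+|p|^2}{p_n}.
\end{equation}
The Hessian of $f$ is positive definite on $\{p_n>0\}$:
\[
D^2f(p)[q,q]=\frac{2}{p_n^3}\big(|p_nq'-q_np'|^2+q_n^2\big).
\]

\subsection*{The obstacles drop out}
If $V$ is smooth with $\p_nV>0$ and has transform $\varphi$, then $\p_{y_n}=(\p_nV)^{-1}\p_{x_n}$ and $\p_{y_i}=\p_{x_i}-(\p_iV/\p_nV)\,\p_{x_n}$ for $i<n$. This gives
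\begin{equation}\label{div}
Df(\nabla\varphi)=\big(-2\nabla'V,\ 1-|\nabla V|^2\big),\qquad \Div_yDf(\nabla\varphi)=-2\Delta V,
\end{equation}
with the right sides evaluated at $(y',\varphi(y))$. So for Lipschitz $\xi\ge0$ with compact support in $G$,
\[
\int_GDf(\nabla\phi_i)\cdot\nabla\xi=2\int_G\xi\,\Delta V_i+\int_{\omega\times\{0\}}\xi\,\big(|\nabla V_i|^2-1\big),
\]
which is $\ge0$ for $i=1$ and $\le0$ for $i=2$. By convexity, for $\psi$ as above but without the constraint $\phi_2\le\psi\le\phi_1$,
\begin{align*}
I(\psi)-I(\min(\psi,\phi_1))&\ge\int_GDf(\nabla\phi_1)\cdot\nabla(\psi-\phi_1)^+\ge0,\\
I(\psi)-I(\max(\psi,\phi_2))&\ge-\int_GDf(\nabla\phi_2)\cdot\nabla(\phi_2-\psi)^+\ge0 .
\end{align*}
Thus truncating $\psi$ between $\phi_2$ and $\phi_1$ does not increase $I$, and \eqref{I} gives $I(\phi)\le I(\psi)$ without the constraint. Taking $\psi=\phi\pm\eps\xi$, we obtain
\begin{equation}\label{EL}
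\int_GDf(\nabla\phi)\cdot\nabla\xi=0\qquad\text{for all Lipschitz $\xi$ with compact support in $G$.}
\end{equation}

\subsection*{Regularity}
The gradient of $\phi$ lies in a universal compact convex subset of $\{p_n>0\}$. So \eqref{EL} is uniformly elliptic, and the usual argument for Hilbert's nineteenth problem applies, as follows.

The difference quotients of $\phi$ in a direction $e_i$, $i<n$, are uniformly bounded. They solve uniformly elliptic equations $\Div(\mathcal A\nabla q)=0$ with zero conormal derivative on $\{y_n=0\}$. Their even reflections solve equations of the same type across $\{y_n=0\}$. The De Giorgi--Nash estimate and Caccioppoli's inequality give, in the limit,
\[
\int_{B_r\cap G}|\nabla\p_i\phi|^2\le Cr^{n-2+2\alpha}\qquad(i<n)
\]
for all small balls centered in a given compact subset of $G$. For $y_n>0$, $\phi$ is smooth because $u$ is harmonic, and the equation $\sum f_{p_ip_j}(\nabla\phi)\,\p_{ij}\phi=0$ expresses $\p_{nn}\phi$ through the other second derivatives. So $D^2\phi$ satisfies the same bound. By (M), applied to the even extensions of the components of $\nabla\phi$, we get $\phi\in C^{1,\alpha}_{\rm loc}(G)$.

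For $i<n$, $\p_i\phi$ solves the conormal problem with $\mathcal A=D^2f(\nabla\phi)$. If $\phi\in C^{k,\alpha}_{\rm loc}(G)$, Schauder's estimate gives $\p_i\phi\in C^{k,\alpha}_{\rm loc}(G)$, and then the equation gives $\phi\in C^{k+1,\alpha}_{\rm loc}(G)$. Hence $\phi$ is smooth up to $\{y_n=0\}$, with universal local bounds on all derivatives.

It follows that $g$ is smooth and that $u$ is smooth up to its graph, with $\p_nu\ge\kappa$ there. The natural boundary condition in \eqref{EL} is $f_{p_n}(\nabla\phi)=0$ on $\{y_n=0\}$. By \eqref{div} it says that $|\nabla u|=1$ on $F(u)$. Since $\omega$ was arbitrary, Theorem \ref{local} is proved. \qed

\section{Proof of Theorem \ref{global}}\label{entire}

Take the solutions of Theorem \ref{local} on cylinders exhausting $\R^n$. On any one of these cylinders, all the later solutions satisfy \eqref{hyp}, so they obey the same universal estimates. Along a subsequence they converge locally uniformly, and their hodograph transforms converge locally smoothly up to $\{y_n=0\}$. The limit $u$ is a smooth graphical solution in $\R^n$ with $V_1\le u\le V_2$, and its graph function $g$ has the stated Lipschitz bound.

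\emph{The graph is not planar.} Fix $x'$ with $U(x')>0$. If $g$ were affine, then for $x_n$ sufficiently negative the points $rx$, $r\ge1$, would lie below its graph. Then $V_1(rx)\le u(rx)=0$, contrary to the hypothesis.

\emph{Minimality.} The translates $u(\cdot+te_n)$ increase with $t$, and are harmonic on any given ball for large $t$. By the theorems of Harnack and Liouville, their limit is a constant or $+\infty$. It is $+\infty$, because $u\ge V_1$ and $V_1$ is unbounded. So $\phi$ is defined and smooth on all of $\{y_n\ge0\}$. Put
\[
b(y)=\nabla u(y',\phi(y)),\qquad X(y)=2\int_0^{y_n}b(y',\sigma)\,d\sigma .
\]
By \eqref{div}, $2\sum_{i<n}\p_ib_i=-\p_n|b|^2$. Also $|b|=1$ on $\{y_n=0\}$. Let $B$ be a ball and let $v\in H^1(B)$ be bounded and nonnegative. With $b$ evaluated at $(x',v(x))$,
\[
\Div_x\big[X(x',v(x))\big]=2b\cdot\nabla v+1-|b|^2\le|\nabla v|^2+\chi_{\{v>0\}}\qquad\text{a.e. in }B.
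\]
Indeed, the two sides of the inequality differ by $|\nabla v-b|^2$ on $\{v>0\}$, and both vanish a.e.\ on $\{v=0\}$. For $v=u$ equality holds. The integral of the divergence depends only on the trace of $v$. Hence $J(u,B)\le J(v,B)$ whenever $v=u$ on $\p B$. A general $v\in H^1(B)$ with this trace can be truncated between $0$ and $\sup_Bu$ without increasing $J$. This proves Theorem \ref{global}. \qed

\end{document}
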